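\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmBK}{Theorem (Brin--Katok \cite{BK})}
\newtheorem*{Definition}{Definition (\cite{Bi})}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Wu}{W^u_{\mathrm{loc}}}

\title{Almost blenders and parablenders: a short proof}
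\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Biebler proved that a family of hyperbolic basic sets of endomorphisms of the plane is an almost parablender when its entropy is large compared with its stable contraction. This means that, after a prevalent perturbation, the jets of points in its local unstable manifolds fill a set of positive Lebesgue measure. We give a short proof. Rescaling the parameter reduces the theorem to a statement about a single $C^1$-map, which follows from a second moment computation on the space of orbits. No symbolic coding, Gibbs measure or bounded distortion estimate is needed. The proof works in every dimension, for every compact hyperbolic set, and with one derivative less.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Blenders and almost blenders}

Blenders were discovered by Bonatti and D\'iaz \cite{BD}. For an endomorphism, a blender is a hyperbolic set whose local unstable manifolds robustly cover an open set. Let $\cK$ be a hyperbolic set of a map $\cF$, with stable bundle $\cE^s$ and topological entropy $h_\cF$, and put
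$$m(D\cF):=\min\{|D\cF(z)u| : z\in\cK,\ u\in\cE^s_z,\ |u|=1\}.$$
Berger conjectured that a basic set with $h_\cF>\dim\cE^s\cdot|\log m(D\cF)|$ is a blender for all nearby maps outside a set of infinite codimension (see \cite[Conjecture A]{Bi}). Biebler \cite{Bi} proved a measurable version of this conjecture in the plane. We recall his definitions, in $\R^M$. Spaces of $C^r$-maps carry the uniform $C^r$-topology if $r<\infty$, and the topology of convergence of all derivatives on compact sets if $r=\infty$.

\begin{Definition}
A property holds for a {\bf prevalent $C^r$-perturbation} of $\cF$ if one can find a $C^r$-neighborhood $\cU$ of $\cF$ and a continuous family $(\Sigma_q)_{q\in\cQ}$ of $C^r$-maps, indexed by a neighborhood $\cQ$ of $0$ in a nonzero finite-dimensional space and with $\Sigma_0=0$, such that for each $\cG\in\cU$ the map $\cG+\Sigma_q$ has the property for Lebesgue almost every $q\in\cQ$.

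The set $\cK$ is an {\bf almost $C^r$-blender} if, for a prevalent $C^r$-perturbation of $\cF$, the union $\Wu(\tilde\cK)$ of the local unstable manifolds of its continuation has positive Lebesgue measure.
\end{Definition}

\begin{thmA}
Let $\cK$ be a hyperbolic set of a $C^r$-endomorphism $\cF$ of $\R^M$, with $1\le r\le\infty$. If $h_\cF>\dim\cE^s\cdot|\log m(D\cF)|$, then $\cK$ is an almost $C^r$-blender.
\end{thmA}

Theorem A of \cite{Bi} is the case of a basic set with $M=2$ and $r\ge2$. For solenoidal attractors of skew-products with affine fibers, more is known: the SRB measure is typically absolutely continuous when the map expands volume. See Tsujii \cite{Ts}, Bocker and Bortolotti \cite{BoBo}, and Galli, Passaglia and Ulliana \cite{GPU}.

\subsection{Parablenders and almost parablenders}

Parablenders are the analogue of blenders for jets with respect to a parameter. They come from Berger's work on the coexistence of infinitely many sinks \cite{Be1,Be2}. Recently Berger and Biebler \cite{BB} produced them at almost every parameter by renormalizing robust heterocycles.

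Let $\cP=(-1,1)^d$ and let $\cP'$ be an open neighborhood of $\overline\cP$. A $C^r$-family $\cF=(\cF_p)_p$ is an element of $C^r(\cP'\times\R^M,\R^M)$. Prevalent perturbations of a family are defined as above, with families in place of maps. Let $(\cK_p)_p$ be the continuation of a hyperbolic set. We write $\mathrm J^s_{p_0}\Wu(\cK_p)$ for the set of $s$-jets at $p_0$ of the $C^r$-curves $p\mapsto\gamma_p$ that stay in the continuation of one local unstable manifold. It lies in a space of dimension $M\delta_{d,s}$, where $\delta_{d,s}=\binom{d+s}{s}$.

\begin{Definition}
The family $(\cK_p)_p$ is an {\bf almost $C^{r,s}$-parablender} if, for a prevalent $C^r$-perturbation of $(\cF_p)_p$, its continuation $(\tilde\cK_p)_p$ satisfies
$$\Leb\big(\mathrm J^s_{p_0}\Wu(\tilde\cK_p)\big)>0\quad\text{for almost every }p_0\in\cP.$$
\end{Definition}

\begin{thmB}
Let $(\cF_p)_p$ be a $C^r$-family of endomorphisms of $\R^M$, with $1\le r\le\infty$, and let $(\cK_p)_p$ be the continuation of a hyperbolic set. Let $s$ be an integer with $0\le s\le r-1$ and
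$$(\star)\qquad h_{\cF_p}>\delta_{d,s}\cdot\dim\cE^s_p\cdot|\log m(D\cF_p)|\qquad\text{for all }p\in\overline\cP.$$
Then $(\cK_p)_p$ is an almost $C^{r,s}$-parablender. One can take $\Sigma_q=\chi q$, where $\chi$ is a fixed cut-off function and $q$ runs over the small polynomial maps of bounded degree.
\end{thmB}

The main theorem of \cite{Bi}, also called Theorem B there, is the case of basic sets of local diffeomorphisms with $M=2$, $\dim\cE^s_p=1$ and $s\le r-2$. To our knowledge, \cite{Bi} contains the only earlier proof. Our aim is a simpler one, and the extra generality is a by-product.

\section*{Orbits and notations}

Let $f$ be a $C^1$-map of a Euclidean space $E$, defined near a compact set $K=f(K)$ on which $Df$ is invertible. Let
$$X:=\{x=(x_k)_k\in K^\Z : x_{k+1}=f(x_k)\text{ for all }k\}$$
be the compact space of its orbits, with the shift $(\sigma x)_k=x_{k+1}$. For $k\ge0$, put $A^k_x:=Df^k(x_0)$ and $A_x^{-k}:=(Df^k(x_{-k}))^{-1}$. The set $K$ is \emph{hyperbolic} if there are a continuous invariant splitting $E=\cE^s_x\oplus\cE^u_x$ over $X$ and constants $C>0$, $0<\theta<1$ such that
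$$\|A^k_x|\cE^s_x\|\le C\theta^k\quad\text{and}\quad\|A^{-k}_x|\cE^u_x\|\le C\theta^k\qquad(k\ge0).$$
We take $N:=\dim\cE^s_x$ to be constant and positive, and write $\Pi^s_x,\Pi^u_x$ for the two projections. The space $\cE^s_x$ consists of the vectors with bounded forward orbit, so it depends only on $x_0$.

A \emph{backward orbit} of a map $g$ is a sequence $z=(z_k)_{k\le0}$ with $g(z_{k-1})=z_k$. It is \emph{$\eta$-close} to $x\in X$ if $|z_k-x_k|\le\eta$ for all $k\le0$. The Banach space of bounded sequences indexed by $k\le0$ is denoted by $\ell^\infty$. The letter $C$ stands for constants that may change from line to line.

\section{Example}

The following example shows how we deal with jets. Take $b$ disjoint segments $I_j\subset(-1,1)$ and affine bijections $g_j:I_j\to[-1,1]$. Suppose that near $I_j\times\R$ we have
$$\cF_p(x,y)=\big(g_j(x),\ \lambda(p)y+r_j(p)\big),\qquad 0<\lambda(p)<1 .$$
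The bounded complete orbits in these strips form a hyperbolic set of entropy $\log b$. For $d=s=1$, condition $(\star)$ reads $b\lambda^2>1$. Write $p=p_0+\tau\xi$. The second coordinate acts on the jets $y_0+y_1\xi$ by
$$(y_0,y_1)\mapsto\big(\lambda y_0+r_j,\ \lambda y_1+\tau(\lambda'y_0+r_j')\big),$$
with all coefficients evaluated at $p_0$. For $\tau\neq0$ these systems are linearly conjugate to one another. As $\tau\to0$ they converge to a system whose linear part is $\lambda\cdot\mathrm{Id}$. The attractor of this limit lies in the line $\{y_1=0\}$ and has measure zero. This does no harm, because a prevalence statement about the limit covers a whole neighborhood of it, and that neighborhood contains the systems with small $\tau\ne0$.

\section{Unstable sets and Strategy}

\subsection{Unstable sets}

Let $B\subset E$ be a closed ball, let $f\in C^1(B,E)$, and let $K$ be a hyperbolic set of $f$ in the interior of $B$. We write $\|v\|$ for the $C^1$-norm of $v\in C^1(B,E)$. For $g\in C^1(B,E)$ and $\eta>0$, set
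$$W_\eta(g):=\{z_0 : z\text{ is a backward orbit of $g$ in $B$ which is $\eta$-close to some }x\in X\}.$$
By compactness of $X$ and $B$, the set $\{(g,a):a\in W_\eta(g)\}$ is closed. Hence $W_\eta(g)$ is compact, and its measure, as well as the measures of its slices by parallel affine subspaces, are Borel functions. This justifies the uses of Fubini's theorem below.

\begin{thmC}
Suppose that $h_f>N\,|\log m(Df)|$. Let $\cV\subset C^1(B,E)$ be a linear subspace whose restrictions to $K$ are dense in $C^0(K,E)$, and let $\eta>0$. Then there are a finite-dimensional subspace $V\subset\cV$ and an open ball $\cN\subset C^1(B,E)$ centered at $f$ such that, for every $g\in C^1(B,E)$,
$$\Leb\big(W_\eta(g+v)\big)>0\quad\text{for almost every $v\in V$ such that }g+v\in\cN.$$
\end{thmC}

\begin{Remark}\label{larger}
Let $\phi$ be a linear map from a finite-dimensional space to $C^1(B,E)$ whose image contains $V$. Then $\Leb(W_\eta(g+\phi(q)))>0$ for almost every $q$ such that $g+\phi(q)\in\cN$. Indeed, apply Fubini's theorem along a subspace that $\phi$ maps isomorphically onto $V$.
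\end{Remark}

\subsection{Strategy and Organization of the paper}

Theorem C is proved in Section \ref{secC}. Fix $\lambda$ slightly below $m(Df)$ and $h_0$ slightly below $h_f$. Consider two orbits whose pasts separate after $n$ steps, and the two points where their unstable manifolds cross a given $N$-dimensional plane. These points are $\rho$-close only for a set of perturbations of measure $O(\rho^N\lambda^{-nN})$. For a suitable measure on $X$, such pairs of orbits have mass $O(e^{-nh_0})$. The hypothesis makes the product summable in $n$, and the Cauchy--Schwarz inequality then gives positive measure.

In Section \ref{secB} we apply Theorem C to the action on jets of the \emph{constant} family equal to $\cF_{p_*}$. As in the example, the action of the given family becomes a small perturbation of it once the parameter is rescaled. Two routine lemmas on backward orbits are proved in the Appendix.

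Several ideas are borrowed. The second moment computation is the transversality method of Falconer \cite{Fa}, Pollicott and Simon \cite{PoSi}, and Peres and Solomyak \cite{PeSo}. Biebler uses it too, following \cite{SSU,MU}. From \cite{Bi} we also take the slicing of the unstable set, and the idea of perturbing at a non-periodic preimage, with the two cases that appear in Lemma \ref{rank}. Viewing a parablender as a blender for the action on jets is due to Berger, Crovisier and Pujals \cite{Be2,BCP}; see also \cite{BR}. Parameters are rescaled in the constructions of \cite{Be2,BB}. Polynomial perturbations are classical in prevalence \cite{SYC}, and our treatment of backward orbits is that of Perron and Irwin \cite{Ir}.

The simplification has two sources. First, we work on the space of orbits itself. This replaces the Markov partition, the skew-products and their perturbations, the pressure, the Gibbs measure, the distortion lemmas and the inclination lemma of \cite{Bi}. Second, we reduce to a constant family. This removes the estimates on products of unipotent matrices and the separate verification of transversality for jets. From dynamics we quote only the variational principle, natural extensions, the Brin--Katok formula, and the facts on hyperbolic continuation recalled in the Appendix.

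\section{A single map: Proof of Theorem C}\label{secC}

\subsection{Notations and first facts}

Put $m:=m(Df)\in(0,1)$. By hypothesis we can fix $0<\lambda<m$ and $0<h_0<h_f$ such that
\begin{equation}\label{gap}
e^{-h_0}\lambda^{-N}<1 .
\end{equation}
For $x\in X$ and $k,j\in\Z$, define
$$\Gamma_x(k,j):=\begin{cases}A^{k-j}_{\sigma^jx}\,\Pi^s_{\sigma^jx}&\text{if }j\le k,\\[2pt] -A^{k-j}_{\sigma^jx}\,\Pi^u_{\sigma^jx}&\text{if }j>k.\end{cases}$$
This is the Green function of the linearized dynamics:
\begin{equation}\label{green}
\|\Gamma_x(k,j)\|\le C\theta^{|k-j|},\qquad \Gamma_x(k,j)-Df(x_{k-1})\,\Gamma_x(k-1,j)=1_{\{j=k\}}\,\mathrm{Id}.
\end{equation}
For a bounded map $v:K\to E$, put
$$L_xv:=\sum_{j\in\Z}\Gamma_x(0,j)\,v(x_{j-1}).$$
One should think of $L_xv$ as the velocity of the continuation of $x_0$ when $f$ moves in the direction $v$. If $v$ is continuous, then $L_xv$ is continuous in $x$.

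\subsection{Lemmas on backward orbits}

The next two lemmas are proved in the Appendix.

\begin{Lemma}\label{back}
There is $C>0$ such that the following holds when $\varepsilon>0$ and $\|g-f\|$ are small enough. Let $x\in X$, $n\ge0$, and let $z,z'$ be backward orbits of $g$ such that $z_k$ and $z'_k$ lie within $2\varepsilon$ of $x_k$ for $-n\le k<0$. Then
$$|z_{-n}-z'_{-n}|\le C\lambda^{-n}|z_0-z_0'|.$$
\end{Lemma}

\begin{Lemma}\label{orbit}
Let $x^*\in X$, $P:=\Pi^u_{x^*}$ and $c>0$. For every small enough $\eta>0$ there are a compact neighborhood $Y$ of $x^*$, a ball $\cT\subset\cE^u_{x^*}$, an open ball $\cN$ centered at $f$ and an integer $n_0\ge0$ with the following properties.
\begin{enumerate}
\item For $(x,t,g)\in Y\times\cT\times\cN$, exactly one backward orbit $z=z(x,t,g)$ of $g$ is $\eta$-close to $x$ and satisfies $Pz_0=t$. Each $z_k$ is continuous in $(x,t,g)$.
\item If moreover $g+v\in\cN$ and $k\le-n_0$, then
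$$|z_k(x,t,g+v)-z_k(x,t,g)-L_{\sigma^kx}v|\le c\|v\|.$$
\end{enumerate}
\end{Lemma}

\subsection{Choice of a measure}

Given $\varepsilon>0$, the \emph{separation time} of $x,y\in X$ is
$$n(x,y):=\inf\{n\ge0:|x_{-n-1}-y_{-n-1}|\ge\varepsilon\}\in\mathbb N\cup\{\infty\}.$$

\begin{thmBK}
Let $T$ be a homeomorphism of a compact metric space, and let $\mu_0$ be an ergodic invariant probability of entropy $h\in(0,\infty)$. Put $B_n(x,\varepsilon):=\{y:\mathrm{dist}(T^ix,T^iy)\le\varepsilon\text{ for }0\le i\le n\}$. Then for $\mu_0$-almost every $x$,
$$\lim_{\varepsilon\to0}\ \liminf_{n\to\infty}\ -\frac1n\log\mu_0\big(B_n(x,\varepsilon)\big)=h .$$
\end{thmBK}

\begin{Lemma}\label{measure}
For every small enough $\varepsilon>0$ there is a finite Borel measure $\mu\ne0$ on $X$ such that
$$(\mu\times\mu)\{(x,y):n(x,y)\ge n\}\le Ce^{-nh_0}\qquad\text{for all }n\ge0.$$
\end{Lemma}

\begin{proof}
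By the variational principle, $h_f$ is the supremum of the entropies of the ergodic measures of $f|K$ \cite{Wa}. It is finite because $f$ is Lipschitz. Take an ergodic measure of entropy larger than $h_0$. Its natural extension $\mu_0$ on $X$ is ergodic for $T=\sigma^{-1}$ and has the same entropy. The distance $\sup_{k<0}2^k|x_k-y_k|$ defines the topology of $X$. By the Brin--Katok formula there are $\varepsilon_0,C>0$ such that
$$Z:=\{x:\mu_0(B_n(x,\varepsilon_0))\le Ce^{-nh_0}\text{ for all }n\ge0\}$$
has positive measure. Choose an integer $b\ge0$ with $2^{-b}\,\mathrm{diam}\,K\le\varepsilon_0$. If $\varepsilon\le\varepsilon_0$ and $n(x,y)\ge n+b$, then $y\in B_n(x,\varepsilon_0)$. So the restriction $\mu$ of $\mu_0$ to $Z$ has the required property.
\end{proof}

From now on we fix $\varepsilon$ small enough for Lemmas \ref{back} and \ref{measure}, and the measure $\mu$.

\subsection{Choice of the perturbations}

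\begin{Lemma}\label{rank}
There are a finite-dimensional subspace $V\subset\cV$ and $c>0$ such that every pair $x,y\in X$ with $|x_{-1}-y_{-1}|\ge\varepsilon$ satisfies one of the following:
\begin{itemize}
\item[(a)] $|x_0-y_0|\ge3c$;
\item[(b)] there is an $N$-dimensional subspace $V'\subset V$ on which $|L_xv-L_yv|\ge3c\|v\|$.
\end{itemize}
\end{Lemma}

\begin{proof}
These pairs form a compact set, so it suffices to find $V$ and $c$ that work near a given pair $(x,y)$. If $x_0\ne y_0$, then (a) holds nearby for small $c$. Suppose that $x_0=y_0$. By continuity, (b) will hold nearby once we find $v_1,\dots,v_N\in\cV$ whose images under $L_x-L_y$ are linearly independent.

Distinct periodic points have distinct images, so one of $x_{-1},y_{-1}$ is not periodic. Say it is $a:=x_{-1}$. For $w\in\cE^s_x$, let $v_w:K\to E$ be equal to $w$ at $a$ and to $0$ elsewhere. An orbit visits $a$ at most once, so $L_xv_w=w$. If $y$ does not visit $a$, then $L_yv_w=0$. Otherwise $y_{-i-1}=a$ for exactly one $i$. We have $i\ge1$, because $y_{-1}\neq a$ and $y_k=x_k$ for $k\ge0$. Then $y_{-i}=x_0=y_0$, so
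$$f^i(x_0)=x_0\qquad\text{and}\qquad L_yv_w=Df^i(x_0)w.$$
The powers of $Df^i(x_0)$ tend to $0$ on $\cE^s_x$, so this map fixes no nonzero $w\in\cE^s_x$.

In both cases the linear map $w\mapsto(L_x-L_y)v_w$ is injective. A basis of $\cE^s_x$ therefore gives $N$ maps $v_w$ with independent images. Each of them is a bounded pointwise limit of continuous maps. By dominated convergence we may replace them by continuous maps, and then, by density, by elements of $\cV$, keeping the images independent.
\end{proof}

\subsection{Proof of Theorem C}

Take $V$ and $c$ from Lemma \ref{rank}, and a point $x^*$ in the support of $\mu$. Since $W_\eta$ increases with $\eta$, we may assume that $\eta\le\min(c,\varepsilon)$ and that Lemma \ref{orbit} applies. Shrink $Y$ so that $n(x,y)\ge n_0$ on $Y\times Y$, and shrink $\cN$ so that Lemma \ref{back} applies to its elements. Note that $\mu(Y)>0$.

Fix $g\in C^1(B,E)$ and $t\in\cT$. The set $Q:=\{v\in V:g+v\in\cN\}$ is open and bounded. For $v\in Q$, consider the continuous map
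$$\pi_v:x\in Y\longmapsto z_0(x,t,g+v)\in W_\eta(g+v)\cap P^{-1}(t).$$
The affine space $P^{-1}(t)$ has dimension $N$.

\begin{Proposition}\label{trans}
There is $C>0$ such that, for all $\rho>0$ and all $x,y\in Y$ with $n:=n(x,y)<\infty$,
$$\Leb\{v\in Q:|\pi_v(x)-\pi_v(y)|\le\rho\}\le C\rho^N\lambda^{-nN}.$$
\end{Proposition}

\begin{proof}
Put $\Delta(v):=z_{-n}(x,t,g+v)-z_{-n}(y,t,g+v)$. At the times $-n\le k<0$, both backward orbits are within $\eta+\varepsilon\le2\varepsilon$ of $x_k$. So Lemma \ref{back} gives $|\Delta(v)|\le C\lambda^{-n}|\pi_v(x)-\pi_v(y)|$, and it is enough to prove that
\begin{equation}\label{sublevel}
\Leb\{v\in Q:|\Delta(v)|\le\rho\}\le C\rho^N\qquad\text{for all }\rho>0.
\end{equation}
Apply Lemma \ref{rank} to the pair $(\sigma^{-n}x,\sigma^{-n}y)$.

In case (a) we have $|\Delta|\ge3c-2\eta\ge c$ on $Q$, so (\ref{sublevel}) holds with $C=c^{-N}\Leb(Q)$.

In case (b), let $v,v'\in Q$ with $v-v'\in V'$. The second item of Lemma \ref{orbit}, applied to $x$ and to $y$, gives
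$$|\Delta(v)-\Delta(v')|\ge(3c-2c)\|v-v'\|.$$
So the set in (\ref{sublevel}) meets each translate of $V'$ in a set of diameter at most $2\rho/c$. Since $\dim V'=N$ and $Q$ is bounded, (\ref{sublevel}) follows from Fubini's theorem in $V=V'\oplus V'^\perp$, for a fixed Euclidean structure on $V$.
\end{proof}

\begin{proof}[End of the proof of Theorem C]
Put
$$I_\rho(v):=(\mu\times\mu)\{(x,y)\in Y\times Y:|\pi_v(x)-\pi_v(y)|\le\rho\}.$$
By Lemma \ref{measure}, almost every pair has a finite separation time. We sort the pairs by this time and use Proposition \ref{trans}, Lemma \ref{measure} and (\ref{gap}):
$$\int_Q\rho^{-N}I_\rho(v)\,dv\le C\sum_{n\ge0}e^{-nh_0}\lambda^{-nN}<\infty .$$
The bound does not depend on $\rho$. By Fatou's lemma, for almost every $v\in Q$ the quantity $\rho^{-N}I_\rho(v)$ stays bounded along some sequence $\rho\to0$. Fix such a $v$.

Partition $P^{-1}(t)$ into cubes of diameter $\rho$, and let $R_1,\dots,R_l$ be those that meet $\pi_v(Y)$. The Cauchy--Schwarz inequality gives
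$$\mu(Y)^2\le l\sum_{i=1}^l\mu(\pi_v^{-1}R_i)^2\le l\,I_\rho(v).$$
So the closed $\rho$-neighborhood of $\pi_v(Y)$ in $P^{-1}(t)$ has $N$-dimensional volume at least
$$l\,(\rho/\sqrt N)^N\ge N^{-N/2}\mu(Y)^2\,\rho^N/I_\rho(v).$$
As $\rho\to0$, these neighborhoods decrease to the compact set $\pi_v(Y)$, which therefore has positive volume.

Thus, for every $t\in\cT$ and almost every $v\in Q$, the slice $W_\eta(g+v)\cap P^{-1}(t)$ has positive $N$-dimensional volume. By Fubini's theorem, for almost every $v\in Q$ this holds for almost every $t\in\cT$, and then $\Leb(W_\eta(g+v))>0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Theorem C to $f=\cF$, with $\cV$ the space of polynomial maps. If $\eta$ and $\cN$ are small, then for $g\in\cN$ the set $W_\eta(g)$ lies in the local unstable set of the continuation of $\cK$, by fact (H2) of the Appendix. Put $\Sigma_q=\chi q$, where $\chi$ is a smooth compactly supported function equal to $1$ on $B$, and $q$ runs over a small ball in a nonzero finite-dimensional space of polynomial maps containing $V$. Remark \ref{larger} concludes the proof.
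\end{proof}

\section{Jets: Proof of Theorem B}\label{secB}

In the first three steps we fix $p_*\in\overline\cP$ and put $f:=\cF_{p_*}$ and $K:=\cK_{p_*}$.

\medskip\noindent{\bf Step 1: The rescaled action on jets.}
Let $J$ be the space of polynomial maps $\zeta:\R^d\to\R^M$ of degree at most $s$, with the Euclidean norm of the coefficients. We identify $\R^M$ with the constant polynomials, so that $K\subset J$. Fix a closed ball $B\subset J$ containing $K$ in its interior. For a $C^r$-family $\cG$, $p\in\cP'$ and $\tau\in\R$, define $\hat\cG_{p,\tau}:B\to J$ by
$$\hat\cG_{p,\tau}(\zeta):=\text{the Taylor polynomial of order $s$ at $\xi=0$ of }\ \xi\mapsto\cG_{p+\tau\xi}(\zeta(\xi)).$$
This is linear in $\cG$. By the chain rule, its coefficients are polynomials in $\tau$, in the coefficients of $\zeta$, and in the derivatives of $\cG$ of order at most $s$ at $(p,\zeta(0))$. Since $s+1\le r$, the map $\hat\cG_{p,\tau}$ belongs to $C^1(B,J)$, and it depends continuously on $(\cG,p,\tau)$ in that space.

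Consider $\hat f:=\hat\cF_{p_*,0}$, which sends $\zeta$ to the Taylor polynomial of $f\circ\zeta$. At a constant $a\in K$ we have
$$\hat f(a)=f(a)\qquad\text{and}\qquad D\hat f(a)\zeta=Df(a)\circ\zeta .$$
So $D\hat f(a)$ is the orthogonal sum of $\delta_{d,s}$ copies of $Df(a)$. Hence $K$ is a hyperbolic set of $\hat f$, with the same orbits and entropy as for $f$, with $m(D\hat f)=m(Df)$, and with stable dimension $\delta_{d,s}\dim\cE^s_{p_*}$. Condition $(\star)$ at $p_*$ is exactly the entropy hypothesis of Theorem C for $\hat f$. In this section, $W_\eta$ refers to the hyperbolic set $K$ of $\hat f$.

\medskip\noindent{\bf Step 2: From orbits of jets to jets of orbits.}

\begin{Lemma}\label{lift}
Let $\eta>0$ be small, and let $(\cG,p_0)$ be close to $(\cF,p_*)$. Let $(\tilde\cK_p)_p$ be the continuation of $(\cK_p)_p$ for $\cG$. Then for every $\tau\ne0$, the linear isomorphism $\zeta\mapsto\mathrm J^s_{p_0}\,\zeta\big(\frac{p-p_0}\tau\big)$ sends $W_\eta(\hat\cG_{p_0,\tau})$ into $\mathrm J^s_{p_0}\Wu(\tilde\cK_p)$.
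\end{Lemma}

\begin{proof}
Put $g_\xi:=\cG_{p_0+\tau\xi}$. Let $(\zeta_k)_{k\le0}$ be a backward orbit of $\hat\cG_{p_0,\tau}$ which is $\eta$-close to $x\in X$. Its coefficients are bounded, so $Z(\xi):=(\zeta_k(\xi))_{k\le0}$ is a polynomial with values in $\ell^\infty$. For small $\xi$ and $z\in\ell^\infty$, put
$$H(\xi,z):=\big(z_k-g_\xi(z_{k-1})\big)_{k\le0}\in\ell^\infty .$$
The map $H$ is $C^r$, because the derivatives of $\cG$ are uniformly continuous on compact sets. Since $(\zeta_k)_k$ is an orbit of jets, the $s$-jet of $H(\xi,Z(\xi))$ at $0$ vanishes.

Let $G$ be the bounded operator of $\ell^\infty$ given by $(Ge)_k=\sum_{j\le0}\Gamma_x(k,j)e_j$, where $\Gamma_x$ is the Green function of $f$ on $\R^M$. The matrices $Dg_0(\zeta_k(0))$ are uniformly close to $Df(x_k)$. So, by (\ref{green}), the operator $\partial_zH(0,Z(0))\circ G$ is close to the identity, uniformly in $x$, and is invertible. The implicit function theorem gives a $C^r$-germ $\xi\mapsto e(\xi)\in\ell^\infty$ with
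$$H\big(\xi,Z(\xi)+Ge(\xi)\big)=0,\qquad\|e(\xi)\|=O\big(\|H(\xi,Z(\xi))\|\big)=o(|\xi|^s).$$
For small $\xi$, the sequence $z(\xi):=Z(\xi)+Ge(\xi)$ is thus a backward orbit of $g_\xi$ which is $2\eta$-close to $x$. By (H2), the point $z_0(\xi)$ lies in the continuation of the local unstable manifold of $x$. Its Taylor polynomial is $\zeta_0$. By (H3), this germ extends to a curve defined for all parameters.
\end{proof}

\noindent{\bf Step 3: Polynomial perturbations.}
Let $\Pol_D$ be the space of polynomial maps $q:\R^d\times\R^M\to\R^M$ of total degree at most $D$, regarded as families. Put
$$\cV_D:=\{\hat q_{0,1}:q\in\Pol_D\},\qquad\cV:=\bigcup_D\cV_D .$$
If $q(p,z)=\sum_{|i|\le s}p^iq_i(z)$ and $a\in K$, then $\hat q_{0,1}(a)=\sum_{|i|\le s}\xi^iq_i(a)$. So, by the Weierstrass theorem, the restrictions of $\cV$ to $K$ are dense in $C^0(K,J)$. Apply Theorem C to $\hat f$ and $\cV$, with $\eta$ as in Lemma \ref{lift}. We get a ball $\cN$, and a space $V$ that is contained in $\cV_D$ for all large $D$.

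By the continuity noted in Step 1, there are $\tau>0$, an open neighborhood $U$ of $p_*$ and a neighborhood $\cU_*$ of $\cF$ such that
$$\hat\cG_{p_0,\tau}\in\cN\qquad\text{for all }(\cG,p_0)\in\cU_*\times U.$$
We take them small enough for Lemma \ref{lift}. The substitution $p\mapsto p_0+\tau p$ induces an automorphism of $\Pol_D$. Hence, for every $p_0$, the linear map $q\mapsto\hat q_{p_0,\tau}$ sends $\Pol_D$ onto $\cV_D$.

\medskip\noindent{\bf Step 4: Conclusion.}
Cover $\overline\cP$ by finitely many of the sets $U$, and take $D$ large enough for all of them. Let $\chi$ be a smooth compactly supported function on $\R^d\times\R^M$ which equals $1$ near $\overline\cP\times\{\zeta(0):\zeta\in B\}$ for each of the corresponding balls $B$. Put $\Sigma_q:=\chi q$. Choose a neighborhood $\cU$ of $\cF$ and a ball $\cQ\subset\Pol_D$ centered at $0$ such that $\cG+\Sigma_q$ lies in each of the corresponding sets $\cU_*$ whenever $\cG\in\cU$ and $q\in\cQ$.

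Fix $\cG\in\cU$ and one set $U$ of the covering. For $p_0\in U\cap\cP$ and $q\in\cQ$, the rescaled action of $\cG+\Sigma_q$ on jets is $\hat\cG_{p_0,\tau}+\hat q_{p_0,\tau}$, and it lies in $\cN$. By Remark \ref{larger}, for every $p_0\in U\cap\cP$,
$$\Leb\big(W_\eta(\hat\cG_{p_0,\tau}+\hat q_{p_0,\tau})\big)>0\qquad\text{for almost every }q\in\cQ.$$
The left-hand side is a Borel function of $(p_0,q)$. By Fubini's theorem, for almost every $q$ it is positive for almost every $p_0\in U\cap\cP$.

We now apply Lemma \ref{lift} and take the finite union over $U$. For almost every $q\in\cQ$ and then almost every $p_0\in\cP$, the set $\mathrm J^s_{p_0}\Wu(\tilde\cK_p)$ of the family $\cG+\Sigma_q$ contains a compact set of positive measure. This proves Theorem B.\qed

\section{Appendix}

\subsection*{Proofs of Lemmas \ref{back} and \ref{orbit}}

\begin{proof}[Proof of Lemma \ref{back}]
For $b\ge0$, the map $A^{-b}_x$ has norm at most $m^{-b}$ on $\cE^s_x$ and at most $C$ on $\cE^u_x$. So $\|A_x^{-b}\|\le Cm^{-b}$. Since $\lambda<m$, we can fix $b\ge1$ with $\|A^{-b}_x\|\le\frac12\lambda^{-b}$ for all $x\in X$.

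For $-n\le k<0$ we have $z_{k+1}-z'_{k+1}=D_k(z_k-z_k')$, where $D_k$ is the mean of $Dg$ on the segment $[z_k,z_k']$. When $\varepsilon$ and $\|g-f\|$ are small, $D_k$ is uniformly close to $Df(x_k)$. Then the $D_k^{-1}$ are uniformly bounded, and the inverse of any product of $b$ consecutive $D_k$ has norm at most $\lambda^{-b}$. Cut the $n$ steps into blocks of length $b$ and a remainder of length less than $b$ to conclude.
\end{proof}

\begin{proof}[Proof of Lemma \ref{orbit}]
For $e\in\ell^\infty$ and $t\in\cE^u_{x^*}$, consider the linear problem
$$u_k=Df(x_{k-1})u_{k-1}+e_k\quad(k\le0),\qquad Pu_0=t .$$
By (\ref{green}) and hyperbolicity, the bounded solutions of the recursion are
\begin{equation}\label{sol}
u_k=\sum_{j\le0}\Gamma_x(k,j)e_j+A^k_xw,\qquad w\in\cE^u_x .
\end{equation}
For $x$ near $x^*$, the map $P:\cE^u_x\to\cE^u_{x^*}$ has an inverse of norm at most $2$. So the problem has a unique bounded solution $u=S_x(e,t)$, and
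$$\|u\|+|w|\le C_0(\|e\|+|t|),$$
where $C_0$ depends only on $f$ and $K$.

Let $0<\kappa\le1/(2C_0)$, to be chosen below in terms of $c$. Put
$$R_g(u)_k:=g(x_{k-1}+u_{k-1})-x_k-Df(x_{k-1})u_{k-1}.$$
If $\eta\le\kappa$ and $\cN$ are small enough, then $R_g$ is $\kappa$-Lipschitz on the ball $\{\|u\|\le\eta\}$ of $\ell^\infty$. For $u$ in this ball, $z=x+u$ is a backward orbit of $g$ with $Pz_0=t$ if and only if
$$u=S_x\big(R_g(u),\,t-Px_0\big).$$
The right-hand side is $\frac12$-Lipschitz in $u$. Its value at $0$ has norm at most $C_0(\|g-f\|+|t-Px_0|)$. This is at most $\eta/2$ if $Y$, $\cN$ and the ball $\cT$ centered at $Px^*_0$ are small enough. The contraction principle then gives a unique solution. Any coordinatewise limit of solutions is a solution for the limit data, so uniqueness and compactness imply that each $z_k$ is continuous. This proves the first item.

Let $u$ and $u'$ be the solutions for $g$ and $g+v$. Then $u'-u=S_x(e,0)$, where
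$$e_k=v(x_{k-1}+u'_{k-1})+R_g(u')_k-R_g(u)_k .$$
Thus $\|e\|\le\|v\|+\kappa C_0\|e\|$, and so $\|e\|\le2\|v\|$. Writing $u'-u$ in the form (\ref{sol}), we deduce that
$$|w|\le2C_0\|v\|\qquad\text{and}\qquad|e_k-v(x_{k-1})|\le(1+2C_0)\kappa\|v\|.$$
Since $L_{\sigma^kx}v=\sum_{j\in\Z}\Gamma_x(k,j)v(x_{j-1})$, we have
$$u'_k-u_k-L_{\sigma^kx}v=\sum_{j\le0}\Gamma_x(k,j)\big(e_j-v(x_{j-1})\big)-\sum_{j>0}\Gamma_x(k,j)v(x_{j-1})+A^k_xw .$$
By (\ref{green}), this has norm at most $C_1(\kappa+\theta^{|k|})\|v\|$, where $C_1$ depends only on $f$ and $K$. It remains to choose $\kappa$ and $n_0$ with $C_1(\kappa+\theta^{n_0})\le c$.
\end{proof}

\subsection*{Hyperbolicity theory}

The following standard facts give their meaning to the continuations in Theorems A and B. See \cite{Pr} for the first two and \cite[Prop.~1.6]{Be1} for the third. Let $K$ be a hyperbolic set of $f$.

\begin{itemize}
\item[(H1)] If $g$ is $C^1$-close to $f$ near $K$, each $x\in X$ is uniformly close to a unique orbit $x^g$ of $g$, and $x^g\to x$ uniformly as $g\to f$. The continuation of $K$ is the hyperbolic set $\{x^g_0:x\in X\}$. By uniqueness, continuing first to a nearby map and then to $g$ gives the same orbits.

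\item[(H2)] The local unstable manifold of $x^g$ of small size $\eta_0$ consists of the endpoints $z_0$ of the backward orbits of $g$ with $|z_k-x_k^g|<\eta_0$ for all $k\le0$. Such orbits are backward asymptotic to $x^g$. The size $\eta_0$ may be fixed arbitrarily small in advance. If $3\eta<\eta_0$ and $g$ is close enough to $f$, every backward orbit of $g$ that is $2\eta$-close to $x$ therefore ends in this manifold.

\item[(H3)] Along a $C^r$-family $(g_p)_p$, the point $x_0^{g_p}$ is a $C^r$-function of $p$, and the local unstable manifolds of $x^{g_p}$ form a $C^r$-family of submanifolds. Consequently, a $C^r$-germ of curve lying in these manifolds near $x_0^{g_p}$ extends to all parameters: glue it to $p\mapsto x_0^{g_p}$ with a cut-off function in a chart.
\end{itemize}

\end{document}
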